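\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\hf}{{\hat f}}
\newcommand{\hF}{{\widehat F}}
\newcommand{\hG}{{\widehat G}}
\newcommand{\wh}{\widehat}
\newcommand{\seq}{\subseteq}
\newcommand{\stm}{\setminus}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{The height of a finite abelian group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
The height of a finite abelian group $G$ is the least $m$ such that every
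Galois-invariant set of nonprincipal characters of $G$ is the nonprincipal
part of the Fourier support of a function $f\colon G\to\{0,1,\dotsc,m\}$.
Ghidelli, Kiss, and Somlai posed the problem of determining it. We find the
height of every finite abelian group up to a factor of $|G|^{o(1)}$, in terms
of the invariant factors of a character table. The error factor is
logarithmic for groups of bounded exponent, and bounded for cyclic groups.

For instance, the height of $\F_2^r$ is $(\sqrt5/2)^r$ up to a power of $r$.
For fixed $r\ge3$, the height of $\F_p^r$ is $p^{r/2-1}$ up to a power of
$\log p$, whereas the height of $\F_p^2$ is known to be $2$.
\end{abstract}

\maketitle

\section{Introduction and background}\label{s:intro}

A function with small integer values cannot have an arbitrary Fourier
support. In this paper we find how large the values must be allowed to be for
all restrictions, other than the obvious algebraic one, to disappear.

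Let $G$ be a finite abelian group with dual group $\hG$. Two characters
belong to the same \emph{class} if they generate the same subgroup of $\hG$,
and we call a subset of $\hG$ \emph{rational} if it is a union of classes. If
$f\colon G\to\Z$, then the Fourier coefficients of $f$ on a class are
algebraically conjugate, so that $\supp\hf$ is rational. Conversely, a
rational set is the Fourier support of the sum of its elements, which is an
integer-valued function.

For a rational set $X\seq\hG\stm\{1\}$, let $m(X)$ be the least $m$ for which
there is a function $f\colon G\to\{0,1,\dotsc,m\}$ with
$(\supp\hf)\stm\{1\}=X$. The \emph{height} of $G$ is
  $$ h(G):=\max_X m(X). $$
Ghidelli, Kiss, and Somlai~\cite{gks} introduced the height and proposed to
determine it for finite abelian groups.

The question comes from finite geometry. For $G=\F_p^2$ with $p$ prime, the
nonprincipal classes correspond to the directions of the plane. A class lies
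in $\supp\hf$ exactly if the direction is \emph{special} for the multiset
$f$, meaning that the lines in this direction do not all carry the same
weight. For ordinary sets, the special directions are severely restricted:
their number is never two~\cite{ks}, and is never between $4$ and
$c\sqrt p/\log p$ for a certain $c>0$~\cite{gks}. Double points remove these
restrictions.

\begin{alphatheorem}[Ghidelli--Kiss--Somlai~\cite{gks}]\label{t:gks}
If $p$ is an odd prime, then any collection of at most $p$ directions in
$\F_p^2$ is the collection of special directions of a multiset with
multiplicities at most $2$.
\end{alphatheorem}

All directions are special for a single point, and therefore $h(\F_p^2)=2$.
The same paper discusses the cyclic groups whose order is a product of two
primes. We are not aware of an earlier estimate for general groups.

For $G=\F_2^r$, the Fourier supports of two-valued functions have been
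studied under the name of Walsh supports; see~\cite{cm,jm}. One restriction
on them comes from the \emph{granularity} of the Fourier coefficients (see
\cite[Chapter~1]{od}, and also~\cite{gossw}).

\begin{alphatheorem}[folklore]\label{t:gran}
If the Fourier transform of $f\colon\F_2^r\to\Z$ is supported on the vectors
of Hamming weight at most $t$, then all values of $2^t\hf$ are integers.
\end{alphatheorem}

Thus, if $X$ consists of the nonzero vectors of weight at most $t$, then
Parseval's identity gives $m(X)\ge2^{-t}\sqrt{|X|}$, which is exponentially
large for $t=\lfloor r/5\rfloor$. We extend this obstruction to all finite
abelian groups, and show that it is, in essence, the only one.

\section{Summary of results}\label{s:results}

We write $\Z_q$ for the cyclic group of order $q$. For a prime power $q$ and
an integer $j\in[0,q-1]$, let
  $$ \nu(q,j):=\frac1{\varphi(q)}\sum_{l=1}^j\gcd(l,q); $$
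thus, $\nu(p,j)=j/(p-1)$ if $p$ is prime. Suppose that
$G=\Z_{q_1}\oplus\dotsb\oplus\Z_{q_k}$, with $q_1,\dotsc,q_k$ prime powers,
has order $n$. Let $J(G)$ be the set of all $n$ integer vectors
$j=(j_1,\dotsc,j_k)$ with $0\le j_i<q_i$, and for a prime $p$ put
  $$ v_p(j):=\sum_{i\colon p\mid q_i}\nu(q_i,j_i),\quad j\in J(G). $$
Separately for each $p$, arrange these $n$ numbers as
$t_{p,1}\le\dotsb\le t_{p,n}$, and define
  $$ d_s:=\prod_{p\mid n}p^{t_{p,s}},\qquad
     W(G):=\max_{1\le s\le n}\frac{\sqrt s}{d_s},\qquad
     V(G):=\sum_{s=1}^n\frac1{d_s^2}. $$
(For the trivial group, $W=V=1$.) As we will see in
Section~\ref{s:observations}, the numbers $d_s$ are the normalized norms of
the invariant factors of the character table of $G$. They are nondecreasing,
whence
\begin{equation}\label{e:WV}
  W(G)^2\le V(G)\le(1+\log n)\,W(G)^2.
\end{equation}

Finally, writing $G\cong\Z_{n_1}\oplus\Z_{n_2}\oplus\dotsb$ with
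$n_{i+1}\mid n_i$ (and $n_i=1$ for large $i$), we let
  $$ G^\flat:=\Z_{n_3}\oplus\Z_{n_4}\oplus\dotsb. $$
Our main result is as follows.

\begin{theorem}\label{t:main}
For every abelian group $G$ of order $n\ge16$, we have
  $$ \log h(G)=\log W(G^\flat)
                 +O\Big(\frac{\log n\,\log\log\log n}{\log\log n}\Big). $$
In particular, $h(G)=|G|^{o(1)}\,W(G^\flat)$, uniformly as $|G|\to\infty$.
\end{theorem}

\begin{remark}
For $p$-groups the answer factors. If $q$ is a power of $p$, let
  $$ \kappa(q):=\Big(\sum_{j=0}^{q-1}p^{-2\nu(q,j)}\Big)^{1/2}, $$
so that $\kappa(1)=1$, $\kappa(2)=\sqrt5/2$, $\kappa(3)=\sqrt{13}/3$, and
$\kappa(4)=3\sqrt3/4$. For a $p$-group $G$ we have
$V(G)=\prod_i\kappa(n_i)^2$, and consequently
  $$ h(G)=|G|^{o(1)}\,\kappa(n_3)\kappa(n_4)\dotsm. $$
\end{remark}

Theorem~\ref{t:main} is derived from estimates which are more precise in many
cases. The first is a lower bound. In its statement, the product is over the
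prime powers in the canonical factorization of $n_2$.

\begin{theorem}\label{t:lower}
For every nontrivial finite abelian group $G$, we have
  $$ h(G)\ge W(G^\flat)\prod_{q\,\|\,n_2}(60\log q)^{-1/2}. $$
\end{theorem}

Next comes an upper bound designed for groups of small exponent.

\begin{theorem}\label{t:upper}
If $G$ is an abelian group of order $n$ and exponent $N$, then for every
rational set $X\seq\hG$ there is a function $f\colon G\to\Z$ with
$\supp\hf=X$ and
  $$ \max|f|\ll N^{7/2}\sqrt{V(G)\log2n}. $$
Consequently, $h(G)\ll N^{7/2}\,W(G)\log2n$.
\end{theorem}

\begin{remark}\label{r:bounded}
Lemma~\ref{l:W} below gives $W(G)\le NW(G^\flat)$. Hence, for nontrivial
groups of exponent $N$,
  $$ W(G)\ll_N h(G)\ll_N W(G)\log|G|. $$
\end{remark}

\begin{corollary}\label{c:power}
If $q$ is a prime power and $r\ge1$, then
  $$ r^{-1/4}\kappa(q)^r\ll_q h(\Z_q^r)\ll_q r^{1/2}\kappa(q)^r. $$
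\end{corollary}

The growth rate is not multiplicative in the modulus.

\begin{corollary}\label{c:six}
There is $c>0$ such that $h(\Z_6^r)\ge(1+c)^r\,h(\Z_2^r)\,h(\Z_3^r)$ for all
sufficiently large $r$.
\end{corollary}

Large cyclic summands require a different construction, which we combine with
that of Theorem~\ref{t:upper}. Here $\tau$ denotes the number of divisors.

\begin{theorem}\label{t:mixed}
Suppose that $G=G_1\oplus G_2$ is an abelian group of order $n\ge2$ and
exponent $N$, and that $G_2$ has exponent $M$. Then
  $$ h(G)\ll M^5\,W(G_2)\log(2|G_2|)
             \Big(\sqrt{\tau(N)^3\,|G_1^\flat|\log n}+\log n\Big). $$
\end{theorem}

With $G_2$ trivial, this leads to a higher-dimensional counterpart of
Theorem~\ref{t:gks}.

\begin{corollary}\label{c:space}
If $p$ is a prime and $r\ge3$, then
  $$ p^{r/2-1}(\log p)^{-(r-1)/2}\ll_r h(\F_p^r)
                                      \ll_r p^{r/2-1}(\log p)^{1/2}. $$
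\end{corollary}

For groups of rank at most two, Theorem~\ref{t:main} only says that the
height is $|G|^{o(1)}$. In the cyclic case we find its order of magnitude.
Let $\omega(n)$ denote the number of distinct prime divisors of $n$.

\begin{theorem}\label{t:cyclic}
For every $n\ge2$, we have $\omega(n)\le h(\Z_n)\ll\omega(n)$.
\end{theorem}

All these results are asymptotic. We do not find the exact value of the
height, nor the correct power of $r$ in Corollary~\ref{c:power}.

Section~\ref{s:notation} lists the standard facts we need, and
Section~\ref{s:observations} contains two preparatory lemmas.
Theorems~\ref{t:main}--\ref{t:cyclic} are proved in
Sections~\ref{s:main}--\ref{s:cyclic}, and the corollaries in the appendix.

\section{Notation and standard facts}\label{s:notation}

Logarithms are natural, and implicit constants are absolute unless indicated
by a subscript. The Fourier transform is normalized so that
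  $$ \hf(\chi)=\frac1{|G|}\sum_{g\in G}f(g)\overline{\chi(g)},\qquad
     f=\sum_{\chi\in\hG}\hf(\chi)\chi. $$
The characters of a direct sum are written as $\chi\otimes\psi$.

For a group $G$ of exponent $N$, we let $\zeta:=e^{2\pi i/N}$,
$K:=\Q(\zeta)$, and $\cO:=\Z[\zeta]$. The classes of characters are the
orbits of the Galois group of $K$. If $f$ is integer-valued, then the
automorphism $\zeta\mapsto\zeta^a$ takes $\hf(\chi)$ to $\hf(\chi^a)$.

For a prime ideal $\fp$ of $\cO$ lying over $p$, we normalize the valuation
$\ord_\fp$ by $\ord_\fp p=1$. If $\xi\in K$ is a root of unity of order
$p^b>1$, then $1-\xi$ has valuation $1/\varphi(p^b)$ at every prime ideal
over $p$, and valuation $0$ at all others; also,
$\Z[\xi]/(1-\xi)\cong\F_p$. The discriminant of $K$ is at most
$N^{\varphi(N)}$ in absolute value. (For these facts, see~\cite{wa}.) By
Minkowski's convex body theorem, every nonzero fractional ideal
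$\mathfrak a$ of $K$ therefore contains a nonzero element all of whose
conjugates have absolute value at most
\begin{equation}\label{e:mink}
  \sqrt N\,(\operatorname{Norm}\mathfrak a)^{1/\varphi(N)}.
\end{equation}

We use three tail estimates for a sum $Z$ of real random variables $Z_i$;
see~\cite{md}. If the $Z_i$ are martingale differences with $|Z_i|\le c_i$,
then (Azuma)
  $$ \Pr(|Z|\ge\lambda)\le2\exp\Big(-\frac{\lambda^2}{2\sum c_i^2}\Big). $$
If they are independent, have mean zero, and satisfy $|Z_i|\le S$, then
(Bernstein)
  $$ \Pr(|Z|\ge\lambda)
     \le2\exp\Big(-\frac{\lambda^2}{2\operatorname{Var}Z+2S\lambda/3}\Big). $$
If they are independent and $\{0,1\}$-valued, and $Z$ has mean at most $\mu$,
then $\Pr(Z\ge t)\le\mu^t/t!\le(e\mu/t)^t$ for every positive integer $t$.

\section{Basic observations}\label{s:observations}

Let $G=\Z_{q_1}\oplus\dotsb\oplus\Z_{q_k}$, with standard generators
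$g_1,\dotsc,g_k$, and fix roots of unity $\zeta_i$ of order $q_i$. We index
the characters by $J(G)$, letting $\chi_j(g_i):=\zeta_i^{j_i}$, and we order
$J(G)$ coordinatewise. Let $E$ be the $\cO$-module of functions on $\hG$
generated by the evaluation maps $\chi\mapsto\chi(g)$, $g\in G$.

Our first lemma diagonalizes the character table by means of Gaussian
binomial coefficients. This is a known device; see K\"unzer and
Weber~\cite{kw} for the cyclic case.

\begin{lemma}\label{l:basis}
There are functions $b_j\colon\hG\to\cO$ and numbers $\delta_j\in\cO$, for
$j\in J(G)$, with the following properties.
\begin{itemize}
\item[i)] We have $b_j(\chi_j)=1$, and $b_j(\chi_l)=0$ unless $j\le l$. In
  particular, the $b_j$ form a basis of the $\cO$-module of all functions
  $\hG\to\cO$.
\item[ii)] The functions $\delta_jb_j$ generate $E$.
\item[iii)] If $\fp$ lies over $p$, then $\ord_\fp\delta_j=v_p(j)$.
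\item[iv)] For any $\theta\in\hG$, the function
  $\chi\mapsto b_j(\theta\chi)$ is an $\cO$-linear combination of the
  functions $b_l$ with $l\le j$.
\end{itemize}
\end{lemma}

\begin{proof}
Put
  $$ P_j(\chi):=\prod_{i=1}^k\prod_{a=0}^{j_i-1}
                                      \big(\chi(g_i)-\zeta_i^a\big),\qquad
     \delta_j:=P_j(\chi_j),\qquad b_j:=P_j/\delta_j. $$
Then $b_j(\chi_l)=0$ unless $j\le l$, in which case
  $$ b_j(\chi_l)=\prod_{i=1}^k\prod_{a=0}^{j_i-1}
                      \frac{1-\zeta_i^{l_i-a}}{1-\zeta_i^{j_i-a}}. $$
The inner product is the value at $\zeta_i$ of a Gaussian binomial
coefficient, which is a polynomial with integer coefficients. Thus, $b_j$ is
$\cO$-valued, and i) follows.

The evaluation maps are the monomials $\prod_i\chi(g_i)^{j_i}$, and the $P_j$
are obtained from them by a unitriangular transformation over $\cO$; this
gives ii). Up to a root of unity, $\delta_j$ equals
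$\prod_i\prod_{a=1}^{j_i}(1-\zeta_i^a)$. For $1\le a<q_i$ the order of
$\zeta_i^a$ is $q_i/\gcd(a,q_i)>1$, and the value of $\varphi$ at this order
is $\varphi(q_i)/\gcd(a,q_i)$; this gives iii).

Finally, $b_j(\theta\chi)$ is a polynomial of degree at most $j_i$ in each
$\chi(g_i)$, hence a $K$-linear combination of the $b_l(\chi)$ with $l\le j$.
Since it is $\cO$-valued, the coefficients lie in $\cO$ by i).
\end{proof}

For each $s\in[1,n]$, multiplying suitable numbers $1-\zeta_i^a$ we obtain an
element $\Delta_s\in\cO$ with
\begin{equation}\label{e:Delta}
  \ord_\fp\Delta_s=t_{p,s}\ \text{ for all $p$ and all $\fp$ over $p$},
  \qquad |\operatorname{Norm}\Delta_s|=d_s^{\varphi(N)}.
\end{equation}
By the lemma, $\Delta_1,\dotsc,\Delta_n$ are the invariant factors of the
character table over $\cO$.

\begin{lemma}\label{l:W}
For any finite abelian group $B$ and prime power $q$, we have
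  $$ \sqrt{\frac q{15\log q}}\ W(B)\le W(\Z_q\oplus B)\le\sqrt q\ W(B). $$
\end{lemma}

\begin{proof}
Let $d_s$ refer to $B$, and $d'_s$ to $\Z_q\oplus B$. For any prime $p$ and
real $t$, adding the summand $\Z_q$ multiplies the number of indices $j$ with
$v_p(j)\le t$ by at most $q$. Hence $d'_s\ge d_{\lceil s/q\rceil}$, which
implies the upper bound.

Now write $q=p^a$. Since $\sum_{l\le j}\gcd(l,q)
\le\sum_{i=0}^{a-1}p^i\lfloor j/p^i\rfloor\le aj$, we have
$\nu(q,j)\le2aj/q$. Therefore $\nu(q,j)\le1/\log p$ for the first
$u:=\lfloor q/(2\log q)\rfloor+1\le q$ values of $j$. It follows that
$d'_{us}\le p^{1/\log p}d_s=ed_s$, and the lower bound results from
$2e^2<15$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

We use Theorems~\ref{t:lower} and~\ref{t:mixed}, proved below, and assume, as
we may, that $n$ is large. Let
  $$ Q:=\sqrt{\log n},\qquad
     \Lambda:=\frac{\log n\,\log\log\log n}{\log\log n}. $$
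The function $x^{-1}\log(60x)$ decreases for $x\ge1$. Hence, for any list of
prime powers $q>Q$ with product at most $n$,
\begin{equation}\label{e:loss}
  \sum\log(60\log q)\le\frac{\log(60\log Q)}{\log Q}\,\log n\ll\Lambda.
\end{equation}
At most $Q$ of the prime powers $q\,\|\,n_2$ satisfy $q\le Q$, and these
contribute $O(Q\log Q)=O(\Lambda)$ to the analogous sum. Thus,
Theorem~\ref{t:lower} gives $\log h(G)\ge\log W(G^\flat)-O(\Lambda)$.

For the opposite estimate, decompose $G$ into cyclic groups of prime power
order. Let $G_1$ be the sum of those of order exceeding $Q$, and $G_2$ the
sum of the others. The exponent $M$ of $G_2$ divides $\lfloor Q\rfloor!$, so
that $\log M\ll\Lambda$, and $\log\tau(N)\ll\Lambda$ by the divisor bound.
Theorem~\ref{t:mixed} yields
  $$ h(G)\le e^{O(\Lambda)}\,|G_1^\flat|^{1/2}\,W(G_2). $$
The group $G^\flat$ is obtained from $G$ by deleting, for each prime $p$, the
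two largest cyclic $p$-summands (or all of them, if there are fewer than
two). Consequently, $G^\flat\cong G_1^\flat\oplus B$ and
$G_2\cong B\oplus B'$, where $B'$ has rank at most two, and so $|B'|\le M^2$.
By Lemma~\ref{l:W} and~\eqref{e:loss},
  $$ W(G_2)\le M\,W(B)\qquad\text{and}\qquad
     |G_1^\flat|^{1/2}\,W(B)\le e^{O(\Lambda)}\,W(G^\flat). $$
This gives $h(G)\le e^{O(\Lambda)}W(G^\flat)$, completing the proof.

\section{Proof of Theorem~\ref{t:lower}}\label{s:lower}

We need a substitute for the Hamming ball of Theorem~\ref{t:gran}. A product
of sets chosen for the individual Sylow subgroups would be too small.
Instead, we impose a linear independence condition for each prime, and apply
the usual greedy argument for an intersection of matroids (cf.~\cite{kh}).

\begin{lemma}\label{l:coarse}
Let $G$ be an abelian group of order $n\ge2$, and let $s\in[1,n]$. There is a
set $Y\seq\hG$ with $|Y|\ge s/\omega(n)$ such that for any
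$F\colon G\to\cO$ with $\supp\hF\seq Y$, all values of $\Delta_s\hF$ lie in
$\cO$.
\end{lemma}

\begin{proof}
For a prime $p\mid n$, write $G=G_p\oplus H_p$, where $G_p$ is the Sylow
$p$-subgroup. Let
  $$ D_p:=\{j\in J(G_p)\colon v_p(j)\le t_{p,s}\}, $$
with $t_{p,s}$ referring to $G$. The set $D_p$ is closed downwards, and
$|D_p||H_p|\ge s$. Apply Lemma~\ref{l:basis} to $G_p$. The resulting
functions $b_j$ take values in $\Z[\xi]$, for a root of unity $\xi$ of
$p$-power order, and we set
  $$ w_p(\chi):=\big(b_j(\chi)\bmod(1-\xi)\big)_{j\in D_p}\in\F_p^{D_p},
                                              \quad\chi\in\wh{G_p}. $$
Call a subset of $\wh{G_p}$ \emph{independent} if the corresponding vectors
are linearly independent. By part i) of Lemma~\ref{l:basis}, the set
$\{\chi_j\colon j\in D_p\}$ is independent. By part iv), translation by any
character acts linearly on the vectors $w_p(\chi)$. It therefore preserves
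dependence and, being invertible, independence.

If $U\seq\F_p^{D_p}$ is a subspace, then each translate of
$\{\chi_j\colon j\in D_p\}$ contains at most $\dim U$ characters $\chi$ with
$w_p(\chi)\in U$. Averaging over all translates, we get
\begin{equation}\label{e:span}
  |\{\chi\in\wh{G_p}\colon w_p(\chi)\in U\}|
                 \le\frac{|G_p|}{|D_p|}\,\dim U\le\frac ns\,\dim U.
\end{equation}

Let $Y\seq\hG$ be maximal subject to the condition that all fibers
  $$ Y_{p,\eta}:=\{\chi\in\wh{G_p}\colon\chi\otimes\eta\in Y\},
                                  \quad p\mid n,\ \eta\in\wh{H_p}, $$
are independent. By maximality, every character of $G$ can be written, for
some $p$, as $\chi\otimes\eta$ with $w_p(\chi)$ in the span of
$w_p(Y_{p,\eta})$. By~\eqref{e:span}, each $p$ accounts for at most $n|Y|/s$
characters. Hence $|Y|\ge s/\omega(n)$.

Suppose now that $F\colon G\to\cO$ and $\supp\hF\seq Y$. The values of $\hF$
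are integral at the prime ideals not dividing $n$. Let $\fp$ lie over
$p\mid n$, and let $\eta\in\wh{H_p}$. For every $x\in G_p$, the number
  $$ \sum_{\chi\in Y_{p,\eta}}\hF(\chi\otimes\eta)\chi(x)
           =\frac1{|H_p|}\sum_{y\in H_p}F(x,y)\overline{\eta(y)} $$
is $\fp$-integral. By parts ii) and iii) of Lemma~\ref{l:basis}, so are the
numbers
  $$ \sum_{\chi\in Y_{p,\eta}}\Delta_s\hF(\chi\otimes\eta)\,b_j(\chi),
                                                        \quad j\in D_p. $$
Since $Y_{p,\eta}$ is independent, the matrix $(b_j(\chi))$ of this system
has a minor of order $|Y_{p,\eta}|$ which is a unit at $\fp$. By Cramer's
rule, the numbers $\Delta_s\hF(\chi\otimes\eta)$ are $\fp$-integral.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
If $G$ is cyclic, the assertion is just $h(G)\ge1$. Suppose that
$m:=n_2\ge2$, and let $G':=\Z_m\oplus G^\flat$; this group has exponent $m$.
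A function whose Fourier transform is supported on the characters of a
quotient group factors through this quotient, so that passing to a quotient
does not increase the height. We can therefore assume that
$G=\Z_m\oplus G'$.

Let $d_s$ and $\Delta_s$ refer to $G'$, choose $s$ with $\sqrt s/d_s=W(G')$,
and let $Y\seq\wh{G'}$ be given by Lemma~\ref{l:coarse}. Fix a faithful
character $\lambda$ of $\Z_m$. The characters $\lambda\otimes\psi$ with
$\psi\in Y$ lie in distinct classes, each of size $\varphi(m)$; let $X$ be
the union of these classes.

Take $f\colon G\to\{0,\dotsc,h(G)\}$ with $(\supp\hf)\stm\{1\}=X$. The
function
  $$ F(y):=\sum_{x\in\Z_m}f(x,y)\overline{\lambda(x)}
          =m\sum_{\psi\in Y}\hf(\lambda\otimes\psi)\psi(y),\quad y\in G', $$
is $\cO$-valued. Hence, for each $\psi\in Y$, the number
$m\Delta_s\hf(\lambda\otimes\psi)$ is a nonzero algebraic integer. Taking
norms and using~\eqref{e:Delta}, we see that the geometric mean of $|\hf|$ on
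each class in $X$ is at least $1/(md_s)$. The variance of $f$ is at most
$h(G)^2/4$, and so Parseval's identity and the inequality of the means give
  $$ \frac{h(G)^2}4\ge\sum_{\chi\in X}|\hf(\chi)|^2
       \ge\frac{\varphi(m)|Y|}{m^2d_s^2}
       \ge\frac{\varphi(m)}{m^2\omega(m)}\,W(G')^2. $$
By Lemma~\ref{l:W},
$W(G')^2\ge m\,W(G^\flat)^2\prod_{q\,\|\,m}(15\log q)^{-1}$, and it remains
to notice that $m\,\omega(m)/\varphi(m)\le4^{\omega(m)}$.
\end{proof}

\section{Proof of Theorem~\ref{t:upper}}\label{s:upper}

The case $n=1$ being trivial, we assume that $n\ge2$. Let $\rho$ be the
number of prime ideals of $\cO$ dividing $N$; thus, $1\le\rho\le N^2$. The
following converse to Lemma~\ref{l:coarse} shows that on \emph{every} large
set of characters, some Fourier coefficient can have a large denominator.

\begin{lemma}\label{l:fine}
If $s\in[1,n]$, and $Y\seq\hG$ satisfies $|Y|>\rho(s-1)$, then there exist
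$\psi\in Y$ and $F\colon G\to\cO$ with $\supp\hF\seq Y$ and
$\hF(\psi)=1/\Delta_s$.
\end{lemma}

\begin{proof}
Let $E_Y\seq\cO^Y$ consist of the restrictions to $Y$ of the functions in
$E$. It spans $K^Y$ over $K$. Denote by $e_\psi$ the standard basis vectors
of $K^Y$, and consider the nonzero ideals
  $$ I_\psi:=\{\alpha\in\cO\colon\alpha e_\psi\in E_Y\},\quad\psi\in Y. $$

We claim that for each prime ideal $\fp$ dividing $N$, there are at most
$s-1$ characters $\psi\in Y$ with $\ord_\fp I_\psi<\ord_\fp\Delta_s$. We can
assume that $\ord_\fp\Delta_s>0$. Let $R$ be the localization of $\cO$ at
$\fp$, with uniformizer $\pi$, and let $p$ be the prime under $\fp$. At most
$s-1$ indices $j$ satisfy $v_p(j)<t_{p,s}$. By Lemma~\ref{l:basis}, the image
of $RE_Y$ in $(R/\Delta_sR)^Y$ is therefore generated by at most $s-1$
elements. As $R$ is a principal ideal domain, the same holds for each
submodule of this image. On the other hand, if $\psi$ is one of the
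characters in question, then $(\Delta_s/\pi)e_\psi\in RE_Y$. The images of
these vectors generate a direct sum of copies of $R/\pi R$, one for each such
$\psi$, and the claim follows.

Since $|Y|>\rho(s-1)$, there is $\psi\in Y$ with $I_\psi\seq\Delta_s\cO$.
Thus, $\alpha e_\psi\mapsto\alpha/\Delta_s$ is an $\cO$-linear map from
$I_\psi e_\psi=E_Y\cap Ke_\psi$ to $\cO$. The quotient of $E_Y$ by this
submodule is finitely generated and torsion-free, hence projective over the
Dedekind domain $\cO$. The submodule is therefore a direct summand, and our
map extends to an $\cO$-linear map $T\colon E_Y\to\cO$. Extend $T$ further to
a linear form on $K^Y$, and put $F:=\sum_{\chi\in Y}T(e_\chi)\chi$. Then
$F(g)=T\big((\chi(g))_{\chi\in Y}\big)\in\cO$ for all $g\in G$, and
$\hF(\psi)=T(e_\psi)=1/\Delta_s$.
\end{proof}

We now choose the Fourier coefficients one at a time. The procedure is a
variant of Babai's nearest plane method~\cite{ba} with random rounding
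(cf.~Klein~\cite{kl}), modified so that no coefficient vanishes.

\begin{proof}[Proof of Theorem~\ref{t:upper}]
We can assume that $X$ is nonempty. Let $Y$ contain one character from each
class in $X$, and write $m:=|Y|$. Applying Lemma~\ref{l:fine} repeatedly, and
each time removing the character that it provides, we obtain an ordering
$Y=\{\psi_1,\dotsc,\psi_m\}$ and functions $F_i\colon G\to\cO$ with
  $$ \supp\wh{F_i}\seq\{\psi_1,\dotsc,\psi_i\},\qquad
     \wh{F_i}(\psi_i)=1/\Delta_{\lceil i/\rho\rceil}. $$
By~\eqref{e:mink} and~\eqref{e:Delta}, after multiplying $F_i$ by a nonzero
element of $\cO$ we can assume instead that $\beta_i:=\wh{F_i}(\psi_i)$ is
nonzero and has all its conjugates bounded in absolute value by
$\sqrt N/d_{\lceil i/\rho\rceil}$.

We will choose random elements $\alpha_m,\dotsc,\alpha_1\in\cO$, in this
order, and put
  $$ F:=\sum_{i=1}^m\alpha_iF_i,\qquad
     \gamma_i:=\hF(\psi_i)
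                   =\alpha_i\beta_i+\sum_{l>i}\alpha_l\wh{F_l}(\psi_i), $$
and
\begin{equation}\label{e:trace}
  f(g):=\Tr_{K/\Q}F(g)=\sum_{i=1}^m\Tr_{K/\Q}\big(\gamma_i\psi_i(g)\big).
\end{equation}
The function $f$ is integer-valued, and $\supp\hf\seq X$. Moreover,
$\hf(\psi_i)=T_i(\gamma_i)$, where $T_i$ is the trace from $K$ to the field
generated by the values of $\psi_i$. Thus, $\supp\hf=X$ provided that
$T_i(\gamma_i)\ne0$ for all $i$.

Suppose that $\alpha_m,\dotsc,\alpha_{i+1}$ have been chosen, and write
  $$ \sum_{l>i}\alpha_l\wh{F_l}(\psi_i)
              =\beta_i\sum_{a=0}^{\varphi(N)-1}x_a\zeta^a,\quad x_a\in\Q. $$
Let $y_a$ equal $\{x_a\}$ with probability $1-\{x_a\}$, and $\{x_a\}-1$ with
probability $\{x_a\}$, where $\{\cdot\}$ is the fractional part. Then
$y_a-x_a\in\Z$, $|y_a|<1$, and $y_a$ has mean zero. Put
$\gamma':=\beta_i\sum_ay_a\zeta^a$. Since $T_i$ does not vanish identically,
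there is an integer $b$ with $T_i(\beta_i\zeta^b)\ne0$. For at least one
$u\in\{1,2\}$, both numbers $T_i(\gamma'\pm u\beta_i\zeta^b)$ are nonzero. We
take the least such $u$, then a uniformly random sign, and choose
$\alpha_i\in\cO$ so that
  $$ \gamma_i=\gamma'\pm u\beta_i\zeta^b. $$

With this choice, $T_i(\gamma_i)\ne0$ for every outcome, and $\gamma_i$ has
mean zero conditionally on the previous choices. Hence, for each $g\in G$,
the summands in~\eqref{e:trace}, taken in reverse order, are martingale
differences. They are bounded in absolute value by
  $$ c_i:=\varphi(N)(\varphi(N)+2)\frac{\sqrt N}{d_{\lceil i/\rho\rceil}}
                         \le\frac{3N^{5/2}}{d_{\lceil i/\rho\rceil}}, $$
so that $\sum c_i^2\le9N^5\rho V(G)\le9N^7V(G)$. By Azuma's inequality, the
event $|f(g)|\ge(18N^7V(G)\log4n)^{1/2}$ has probability at most $1/(2n)$.
For some outcome, it does not occur for any $g\in G$.

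This proves the first assertion. The second follows from~\eqref{e:WV} upon
replacing $f$ with $f-\min f$.
\end{proof}

\section{Proof of Theorem~\ref{t:mixed}}\label{s:mixed}

We split the prescribed set according to the classes of $\wh{G_1}$, realize
each part by a function of small support, and add up random translates of
these functions.

By Theorem~\ref{t:upper}, \eqref{e:WV}, and Lemma~\ref{l:W}, there is
  $$ S\ll M^4\,W(G_2)\log(2|G_2|) $$
such that for every $c\mid M$, every rational set of characters of
$\Z_c\oplus G_2$ is the Fourier support of an integer-valued function bounded
by $S$ in absolute value.

Let $X\seq\hG\stm\{1\}$ be rational. For a class $C\seq\wh{G_1}$, consisting
of characters of order $\ell=\ell(C)$, let
$X_C:=\{\chi\otimes\psi\in X\colon\chi\in C\}$. We claim that there is
$f_C\colon G\to\Z$ with
\begin{equation}\label{e:piece}
  \supp\wh{f_C}=X_C,\qquad\max|f_C|\le S,\qquad
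  \frac{|\supp f_C|}{n}\le\frac{2^{\omega(\ell)}M}{\ell}.
\end{equation}

Factoring out the common kernel of the characters in $C$, it suffices to
construct $f_C$ on $\Z_\ell\oplus G_2$, with $C$ the class of a faithful
character $\lambda$ of $\Z_\ell$. Let $c:=\gcd(\ell,M)$, let $A\le\Z_\ell$ be
the subgroup of order $c$, and let $P$ be the set of primes dividing $\ell$
but not $c$. The restrictions to $A\oplus G_2$ of the characters in $X_C$
form a rational set $X'$. Choose $f'\colon A\oplus G_2\to\Z$ with Fourier
support $X'$ and $\max|f'|\le S$, extend it by zero to $\Z_\ell\oplus G_2$,
and put
  $$ f_C(x,y):=\sum_{I\seq P}(-1)^{|I|}
                          f'\Big(x+\sum_{p\in I}\frac\ell p,\,y\Big). $$
The shifts lie in distinct cosets of $A$. The summands thus have disjoint
supports, which gives the two inequalities in~\eqref{e:piece}.

The Fourier coefficient of $f_C$ at $\lambda^u\otimes\psi$ is
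  $$ \frac c\ell\,\wh{f'}(\lambda^u|_A\otimes\psi)
                        \prod_{p\in P}\big(1-\lambda(\ell/p)^u\big). $$
It is nonzero exactly if $u$ has no prime divisor in $P$, and
$u\equiv a\pmod c$ for some $a$ with $\lambda^a\otimes\psi\in X_C$. These
conditions hold if $\lambda^u\otimes\psi\in X_C$. Conversely, if they hold,
then $u$ is coprime to $\ell$, and by the Chinese remainder theorem there is
$b$ with $ab\equiv u\pmod\ell$ and $b\equiv1\pmod M$. This $b$ is coprime to
$\ell M$, whence $\lambda^u\otimes\psi=(\lambda^a\otimes\psi)^b\in X_C$. We
have proved~\eqref{e:piece}.

Now choose signs $\varepsilon_C$ and elements $g_C\in G$ independently and
uniformly at random, and let
  $$ f(g):=\sum_C\varepsilon_Cf_C(g+g_C). $$
As the sets $X_C$ partition $X$, we always have $\supp\hf=X$. For fixed $g$,
the summands are independent, have mean zero, and are bounded by $S$.
By~\eqref{e:piece}, the variance of $f(g)$ is at most $S^2M\Sigma$, where
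  $$ \Sigma:=\sum_C\frac{2^{\omega(\ell(C))}}{\ell(C)}. $$
This sum is the product of the corresponding sums for the Sylow subgroups of
$G_1$. A Sylow subgroup $B$ of exponent $p^a$ has at most $p^{2i}|B^\flat|$
characters of order $p^i$, in classes of size at least $p^i/2$. Its sum is
therefore at most $1+4a|B^\flat|\le(a+1)^3|B^\flat|$, and so
$\Sigma\le\tau(N)^3|G_1^\flat|$.

By Bernstein's inequality and the union bound over $g\in G$, there is an
outcome with
  $$ \max|f|\ll S\big(\sqrt{M\Sigma\log n}+\log n\big). $$
Since $m(X)\le2\max|f|$, the theorem follows.

\section{Proof of Theorem~\ref{t:cyclic}}\label{s:cyclic}

Write $\omega:=\omega(n)$. In a cyclic group, a class consists of all
characters of a given order.

For the lower bound, let $X$ be the set of all characters of prime order. An
integer-valued function $f$ with $(\supp\hf)\stm\{1\}=X$ has the form
$f(x)=\sum_{p\mid n}f_p(x\bmod p)$, with every $f_p$ real and nonconstant.
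The residues $x\bmod p$ can be varied independently. Hence the values of each
$f_p$ differ by integers, and
  $$ \max f-\min f=\sum_{p\mid n}(\max f_p-\min f_p)\ge\omega. $$

For the upper bound, let $k_2:=1$, and $k_p:=\min\{(p-1)/2,\omega\}$ for $p$
odd. We call the integers $c\in[1,k_p]$ the \emph{colors} of $p$. For
$p^i\mid n$ with $i\ge1$, and a color $c$ of $p$, define a function
$u_{p,i,c}$ on $\Z_n$ as follows. Put $u_{2,1,1}(x):=(-1)^x$. In all other
cases, let $u_{p,i,c}(x)$ equal $1$ if $x\equiv z\pmod{p^i}$, equal $-1$ if
$x\equiv-z\pmod{p^i}$, and equal $0$ otherwise, where $z:=cp^{i-1}$ for $p$
odd, and $z:=2^{i-2}$ for $p=2$.

In these cases, the Fourier coefficient at the character
$x\mapsto e^{2\pi\sqrt{-1}\,ax/p^i}$ vanishes exactly if $p^i\mid2az$, that
is, if $p\mid a$. Thus, the Fourier support of every $u_{p,i,c}$ is the class
of characters of order $p^i$. For fixed odd $p$, the functions $u_{p,i,c}$
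have pairwise disjoint supports; for $p=2$, every point lies in at most two
of the supports.

For each set $P$ of prime divisors of $n$ and each $p\in P$, choose a color
$c_P(p)$ of $p$, independently and uniformly at random. For a vector
$\mathbf c=(c(p))_{p\mid n}$ of colors, let $Z(\mathbf c)$ be the number of
sets $P$ with $c_P(p)=c(p)$ for all $p\in P$. This is a sum of independent
$\{0,1\}$-valued variables, with mean
  $$ \prod_{p\mid n}\Big(1+\frac1{k_p}\Big)
     \le2\Big(1+\frac1\omega\Big)^\omega
                \prod_{2<p\mid n}\Big(1+\frac2{p-1}\Big)
     \ll\log^2(2\omega)\ll\sqrt\omega, $$
by Mertens' theorem. Hence, if $L$ is a sufficiently large absolute integer
constant, then
  $$ \Pr(Z(\mathbf c)\ge L\omega)\le(2\sqrt\omega)^{-L\omega}
                                                       <\omega^{-\omega}. $$
There are at most $\omega^\omega$ vectors $\mathbf c$, and we can therefore
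fix the colors $c_P(p)$ so that $Z(\mathbf c)<L\omega$ for all of them.

Given a rational set $X$ of nonprincipal characters, let $\mathcal D$ be the
set of their orders. Write $P(\ell)$ for the set of prime divisors of $\ell$,
and put
  $$ f:=\sum_{\ell\in\mathcal D}\ \prod_{p^i\,\|\,\ell}
                                            u_{p,i,c_{P(\ell)}(p)}. $$
By the Chinese remainder theorem, the Fourier support of the summand indexed
by $\ell$ is the class of characters of order $\ell$. Thus, $\supp\hf=X$.

Fix $x\in\Z_n$. For each odd $p\mid n$, at most one pair $(i,c)$ satisfies
$u_{p,i,c}(x)\ne0$. Let $c(p)$ be the color in this pair, and let $c(p):=1$
if there is no such pair or $p=2$. If the summand indexed by $\ell$ does not
vanish at $x$, then $P(\ell)$ is counted by $Z(\mathbf c)$. Furthermore, each
set $P$ arises in this way from at most two values of $\ell$, since $x$
determines the exponents of the odd primes and leaves at most two choices for
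the exponent of $2$. It follows that $|f(x)|\le2L\omega$, whence
$m(X)\le4L\omega$.

\appendix
\section*{Appendix: Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{c:power}]
Since $V(\Z_q^r)=\kappa(q)^{2r}$, the upper bound follows from the first
assertion of Theorem~\ref{t:upper}. For the lower bound, let $p$ be the prime
dividing $q$, and choose $j\in J(\Z_q^r)$ with probability
$p^{-2v_p(j)}\kappa(q)^{-2r}$. The coordinates of $j$ are then independent,
and $v_p(j)$ has variance $O_q(r)$. By Chebyshev's inequality and the
pigeonhole principle, there is $t$ such that $t-1<v_p(j)\le t$ with
probability $\gg_qr^{-1/2}$. The number $s$ of indices with $v_p(j)\le t$
thus satisfies $s\gg_qr^{-1/2}p^{2t}\kappa(q)^{2r}$, while $d_s\le p^t$.
Hence $W(\Z_q^r)\gg_qr^{-1/4}\kappa(q)^r$, and we apply
Remark~\ref{r:bounded}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:six}]
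For $p\in\{2,3\}$, let the maximum defining $W(\Z_p^r)$ be attained at
$s=u_pp^r$, with $d_s=p^{t_p}$. Thus, $W(\Z_p^r)^2=u_pp^{r-2t_p}$. This
quantity grows exponentially with $r$, and so $t_p\le(1/2-\varepsilon)r$ for
a fixed $\varepsilon>0$ and all large $r$. For a uniformly random
$j\in J(\Z_p^r)$, the number $v_p(j)$ is a sum of $r$ independent variables
with values in $[0,1]$ and mean $1/2$. By Azuma's inequality,
$u_p\le\Pr(v_p(j)\le t_p)$ is exponentially small.

For the group $\Z_6^r$ and $s:=6^r\min\{u_2,u_3\}$, we have
$d_s\le2^{t_2}3^{t_3}$. Therefore
  $$ W(\Z_6^r)^2\ge\frac{W(\Z_2^r)^2\,W(\Z_3^r)^2}{\max\{u_2,u_3\}}, $$
and the assertion follows from Remark~\ref{r:bounded}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:space}]
Here $G^\flat=\Z_p^{r-2}$, and $W(G^\flat)\ge(p/(15\log p))^{r/2-1}$ by
Lemma~\ref{l:W}. The lower bound now follows from Theorem~\ref{t:lower}, and
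the upper bound from Theorem~\ref{t:mixed} with $G_2$ trivial.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ba} L.~Babai,
On Lov\'asz' lattice reduction and the nearest lattice point problem,
\emph{Combinatorica} \textbf{6} (1986), 1--13.

\bibitem{cm} C.~Carlet and S.~Mesnager,
On the supports of the Walsh transforms of Boolean functions,
Cryptology ePrint Archive, Paper 2004/256.

\bibitem{gks} L.~Ghidelli, G.~Kiss, and G.~Somlai,
Non-existence of sets with few special directions, arXiv:2609.21779.

\bibitem{gossw} P.~Gopalan, R.~O'Donnell, R.~Servedio, A.~Shpilka, and
K.~Wimmer, Testing Fourier dimensionality and sparsity,
\emph{SIAM J. Comput.} \textbf{40} (2011), 1075--1100.

\bibitem{jm} M.~Jauberty and P.~M\'eaux,
On the cardinality of the Walsh support of a Boolean function,
Cryptology ePrint Archive, Paper 2025/1651.

\bibitem{ks} G.~Kiss and G.~Somlai,
Special directions on the finite affine plane,
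\emph{Des. Codes Cryptogr.} \textbf{92} (2024), 2587--2597.

\bibitem{kl} P.~Klein,
Finding the closest lattice vector when it's unusually close,
\emph{Proc. 11th ACM--SIAM Symposium on Discrete Algorithms} (2000),
937--941.

\bibitem{kh} B.~Korte and D.~Hausmann,
An analysis of the greedy heuristic for independence systems,
\emph{Ann. Discrete Math.} \textbf{2} (1978), 65--74.

\bibitem{kw} M.~K\"unzer and H.~Weber,
On the cyclotomic Dedekind embedding and the cyclic Wedderburn embedding,
arXiv:math/0103125.

\bibitem{md} C.~McDiarmid,
Concentration, in: \emph{Probabilistic Methods for Algorithmic Discrete
Mathematics}, Springer, 1998, 195--248.

\bibitem{od} R.~O'Donnell,
\emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem{wa} L.~C.~Washington,
\emph{Introduction to Cyclotomic Fields}, second edition, Springer, 1997.

\end{thebibliography}

\end{document}
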